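\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}{Question}

\title{The Exact Mean--Median Gap in Small-group Deliberation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the averaging model of deliberation of Goel, Goyal and Munagala, the metric distortion with groups of size $k$ is controlled by a constant $\theta_k$. This is the largest mean of a distribution on $[-1,1]$ for which the sum of $k$ independent samples is nonpositive with probability at least $1/2$. It was known exactly for $k\le 2$, numerically for $k=3$, and up to a constant factor in general. We determine $\theta_k$ and its unique optimal distribution for every $k$, proving the conjecture of those authors. For odd $k$ we have $\theta_k=1/(k+1)$, and for even $k$ the optimum is supported on $\{-1,1\}$.

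We also show that the corresponding constant in the random choice model equals $1-2^{-1/k}$, where the previous general bound was $O(\sqrt{\log k/k})$. It follows that the distortion of the Copeland rule is $1+4/k+O(1/k^2)$ in the first model and $1+(4\ln 2)/k+O(1/k^2)$ in the second. The proofs use no numerical optimization.
\end{abstract}

\section{Introduction}

A group that talks through a decision can weigh how much each member cares about it, and a ballot does not record this. Goel, Goyal and Munagala~\cite{GGM25} asked how much this extra information is worth when the groups are very small. They reduced the question to an extremal problem about sums of independent random variables, treated groups of two and three with a global optimization solver, and conjectured the form of the solution for all group sizes. Our main result is a proof of their conjecture.

\subsection{Metric Distortion and Deliberation}

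In the metric distortion framework~\cite{ABEPS18}, voters and alternatives are points of an unknown metric space, and the cost of an alternative is its average distance to the voters. The distortion of a rule is the worst-case ratio of the cost of its choice to the smallest cost. If the rule sees only individual rankings, the best deterministic distortion is $3$~\cite{ABEPS18,GHS20}.

In the protocol of~\cite{GGM25}, random groups of $k$ voters compare pairs of alternatives, and the Copeland rule aggregates their verdicts. In the \emph{averaging model}, a group picks the alternative with the smaller total distance to its members. In the \emph{random choice model}, it follows one member, chosen with probability proportional to the strength of that member's preference. Each model has a constant, denoted $\theta_k$ and $\zeta_k$ respectively, that measures how much worse an alternative can be than a rival that it beats in half of the groups. The known upper and lower bounds on distortion are functions of these constants.

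\subsection{Our Results}

We compute both constants for every $k$. Table~\ref{tab:results} compares the results with the previous bounds.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
\toprule
Quantity & Previous bounds~\cite{GGM25} & This paper\\
\midrule
$\theta_3$ & $[0.25,\,0.2501]$, by a solver & $1/4$\\[2pt]
$\theta_k$, odd $k$ & $\big[\frac1{k+1},\,\frac{8.27+o(1)}{k}\big]$ & $\frac1{k+1}$\\[4pt]
$\theta_k$, even $k\ge4$ & $\big[\frac2{3k},\,\frac{8.27+o(1)}{k}\big]$ & $1-2p_k=\frac1k-O(\frac1{k^2})$\\[4pt]
$\zeta_k$ & $O(\sqrt{\log k/k})$ & $1-2^{-1/k}$\\
\midrule
Copeland, averaging & $1+\Theta(1/k)$ & $1+4/k+O(1/k^2)$\\
Copeland, random choice & $1+O(\sqrt{\log k/k})$ & $1+(4\ln2)/k+O(1/k^2)$\\
\bottomrule
\end{tabular}
\caption{\label{tab:results} The two constants and the distortion of the Copeland rule. The number $p_k$ is defined in Theorem~\ref{thm:main}.}
\end{table}

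\begin{itemize}
\item For the averaging model, we find $\theta_k$ and show that the optimal distribution is unique (Theorem~\ref{thm:main}). For odd $k$, the best deterministic distortion with two alternatives is therefore exactly $1+2/k$. With any number of alternatives, the Copeland rule has distortion at most $(1+2/k)^2$. This is $1.96$ for groups of five.

\item For the random choice model, we show that $\zeta_k=1-2^{-1/k}$ (Theorem~\ref{thm:random}). The group size needed for distortion $1+\eps$ is thus $\Theta(1/\eps)$. The previous upper bound was $\tilde O(1/\eps^2)$.

\item In both models, we give lower bounds for every deterministic rule that looks only at who wins each pairwise contest. They match the upper bounds for Copeland up to $O(1/k^2)$ (Theorems~\ref{thm:copeland} and~\ref{thm:copeland2}). We do not determine the best distortion among all rules when there are many alternatives; see Section~\ref{sec:open}.

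\item The method also gives an optimal tail bound. If $Z_1,\dots,Z_k$ are i.i.d.\ in $[0,1]$ with mean $\mu$, and $t\le k/2$ is a positive integer, then $\Pr[\sum_iZ_i\ge t]\le\Pr[\Bin(k,\mu)\ge t]$ whenever the right side is at most $1/2$ (Theorem~\ref{thm:tail}).
\end{itemize}

\subsection{Technical Highlight: Tilting an Optimal Distribution}

The problem behind the averaging model is the following.

\begin{question}[\cite{GGM25}]
Among distributions $D$ on $[-1,1]$ such that $k$ independent samples have a nonpositive sum with probability at least $1/2$, what is the largest possible mean $\theta_k$?
\end{question}

It is conjectured in~\cite{GGM25} that the optimum has the two-point support of the lower bound instances given there. That support is $\{-\frac{k-1}{k+1},1\}$ for odd $k$ and $\{-1,1\}$ for even $k$.

\begin{theorem}[Proved in Section~\ref{sec:avg}]\label{thm:main}
Let $k\ge2$.
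\begin{enumerate}
\item[(a)] If $k$ is odd, then $\theta_k=\frac1{k+1}$. The only optimal distribution is uniform on $\{-\frac{k-1}{k+1},1\}$.
\item[(b)] If $k$ is even, let $p_k$ solve $\Pr[\Bin(k,p_k)\ge k/2]=1/2$. Then $\theta_k=1-2p_k$, and
\[
\frac1{k+1}<\theta_k<\frac1{k+1/3}.
\]
The only optimal distribution has mass $p_k$ at $-1$ and mass $1-p_k$ at $1$.
\end{enumerate}
\end{theorem}

Instead of reducing the support or approximating the sum by a Gaussian, we take an optimal distribution and tilt it exponentially. As the tilt runs over the real line, the probability of the event in question rises from $0$ to $1$. We must show that at most half of this rise occurs before the tilt reaches zero.

The rate of the rise has an exact expression in terms of $k+1$ samples. First-order optimality turns this expression into a differential inequality for the moment generating function. After a change of variable, only two features of the distribution remain, its variance and the longest gap in its support. For odd $k$, a long gap is easy to exclude, and otherwise the remaining integral vanishes by symmetry. For even $k$, we compare the integral with its value for a Bernoulli distribution by counting the zeros of an exponential sum.

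\subsection{Related Work}

\paragraph{Deliberation.} The closest work is~\cite{GGM25}. The models, the reduction from distortion to $\theta_k$ and $\zeta_k$, and the supports of the optimal distributions in Theorem~\ref{thm:main} come from there. Munagala, Ye and Zhang~\cite{MYZ25} obtain distortion $3$ with groups of two by a different protocol, in which disagreeing voters are matched.

\paragraph{Extremal Problems for Sums.} Maximizing a tail probability of an i.i.d.\ sum with a given mean goes back to Hoeffding and Shrikhande~\cite{HS55}. For variables in $[0,1]$, Meester~\cite{Mee08} solved the case of two summands. He also derived Lagrange conditions for any number of summands by a method of Mattner~\cite{Mat93}, and our Lemma~\ref{lem:lagrange} is his condition. His paper records a problem from \emph{Statistica Neerlandica} asking whether the Bernoulli distribution is optimal once the tail is small, and refutes this for non-integer thresholds. Theorem~\ref{thm:tail} gives a positive answer for a range of integer thresholds.

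\paragraph{Small Deviations.} There has been much recent progress for variables that are only assumed nonnegative. Vlassis and Thomas~\cite{VT26} proved Gaffke's conjecture, which led to proofs of Feige's conjecture~\cite{FHW26,NW26}. Ling~\cite{Lin26} proved Samuels' conjecture. Chi, Sun and Wang~\cite{CSW26} solved the i.i.d.\ problem, also using a first-order optimality condition, and their theorem contains the case $t=1$ of Theorem~\ref{thm:tail}. In our problem the bound on the variables from both sides is essential, and we do not use these results.

\paragraph{Techniques.} Exponential tilting is classical, and Gaffke's statistic also involves $k+1$ points. Weighting a pair of samples by their squared distance and choosing a uniform point between them, as in Lemma~\ref{lem:gap}, is the zero-bias construction of Goldstein and Reinert~\cite{GR97}. Pairing the two points on a level set, as in Lemma~\ref{lem:sign}, is a standard way to compare means and medians~\cite{vZ79}.

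\section{Model and Preliminaries}

We use the model of~\cite{GGM25}. There are finitely many alternatives, and a unit mass of voters is spread over finitely many points of a metric space. Let $SC(W)$ be the average distance from the voters to alternative $W$. The \emph{normalized bias} of voter $i$ for the pair $(W,X)$ is
\[
\frac{d(i,W)-d(i,X)}{d(W,X)}\in[-1,1].
\]

\subsection{Deliberation Models}

A group consists of $k\ge2$ independently drawn voters. Let their biases be $a_1,\dots,a_k$, and write $a^-=\max(-a,0)$.
\begin{description}
\item[Averaging Model.] The group outputs $W$ if $\sum_ia_i<0$ and $X$ if $\sum_ia_i>0$. Ties are broken arbitrarily.
\item[Random Choice Model.] The group outputs $W$ with probability $\sum_ia_i^-/\sum_i|a_i|$, and $X$ otherwise. It tosses a fair coin if all biases are zero.
\end{description}
Let $p_k(W,X)$ be the probability that a random group outputs $W$. The Copeland rule gives $W$ one point for each $X$ with $p_k(W,X)>1/2$ and half a point for each tie, and selects an alternative with the most points. It is an \emph{unweighted tournament rule}, meaning that it depends only on the signs of the numbers $p_k(W,X)-1/2$.

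\subsection{From Biases to Distortion}

With $a_1,\dots,a_k$ drawn independently from a distribution $D$ on $[-1,1]$, define
\begin{align}
\theta_k&=\sup\Big\{\E[D]:\ \Pr\Big[\sum\nolimits_ia_i\le0\Big]\ge\tfrac12\Big\},\label{eq:theta}\\
\zeta_k&=\sup\Big\{\E[D]:\ \E\Big[\sum\nolimits_ia_i^-\Big/\sum\nolimits_i|a_i|\Big]\ge\tfrac12\Big\},\label{eq:zeta}
\end{align}
where $0/0$ is read as $1$ in~\eqref{eq:zeta}. We use the following reduction.

\begin{theorem}[{\cite[Sections 2 and 4.1]{GGM25}}]\label{thm:ggm}
Let $\vartheta=\theta_k$ in the averaging model and $\vartheta=\zeta_k$ in the random choice model. Suppose $\vartheta\le1/2$, and put $\tau=\vartheta/(1-\vartheta)$.
\begin{enumerate}
\item[(i)] If $p_k(W,X)\ge1/2$, then $SC(W)\le(1+2\tau)SC(X)$. The Copeland rule has distortion at most $(1+2\tau)^2$.
\item[(ii)] Already with two alternatives, a rule that sees only the distribution of the groups' outputs has distortion at least $1+2\tau$ if it is deterministic, and at least $1+\tau$ if it is randomized.
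\end{enumerate}
\end{theorem}

Our lower bounds for unweighted tournament rules rest on a symmetry.

\begin{lemma}\label{lem:cycle}
Suppose an instance with three alternatives has $p_k(W,Y)$, $p_k(Y,X)$ and $p_k(X,W)$ all greater than $1/2$. Then every deterministic unweighted tournament rule has distortion at least $SC(W)/SC(X)$.
\end{lemma}
\begin{proof}
Rotating the names of the alternatives does not change the input of the rule. For one of the three rotations, the name it outputs belongs to $W$.
\end{proof}

To specify an instance, we give the distances between alternatives and from voters to alternatives. If these satisfy the triangle inequality on every triple containing at most one voter, shortest paths extend them to a metric.

\section{Distortion in the Averaging Model}\label{sec:avg}

The substitution $Z_i=(1-a_i)/2$ moves the problem to $[0,1]$ and turns the event in~\eqref{eq:theta} into $\sum_iZ_i\ge k/2$. For a threshold $0<t<k$ and independent samples $Z_i$ from a distribution $F$ on $[0,1]$, let
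\[
P(F)=\Pr[Z_1+\dots+Z_k\ge t],\qquad Q(\mu)=\sup\{P(F):F\text{ has mean }\mu\}.
\]
We prove the following two statements.

\begin{theorem}\label{thm:odd}
Let $k\ge3$ be odd, $t=k/2$ and $\mu=\frac{k}{2(k+1)}$. Then $Q(\mu)=1/2$, and this is attained only by the uniform distribution on $\{0,\frac k{k+1}\}$.
\end{theorem}

\begin{theorem}\label{thm:even}
Let $t$ be an integer with $1\le t\le k/2$, and let $\mu$ solve $\Pr[\Bin(k,\mu)\ge t]=1/2$. Then $Q(\mu)=1/2$, and this is attained only by the Bernoulli distribution. Moreover, $\mu<t-k\mu<(1+\mu)/3$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t=k/2$ and the value of $\mu$ from the theorem for the parity of $k$. Suppose $F$ has mean less than $\mu$ and $P(F)\ge1/2$. Replace each sample by $1$ independently with probability $\eps$, where $\eps>0$ is chosen to raise the mean to $\mu$. The probability of the event becomes at least $P(F)+\eps^k(1-P(F))>1/2$, a contradiction. Hence $\theta_k=1-2\mu$, and the optimal distribution is the stated one. For even $k$ we have $t-k\mu=k\theta_k/2$, and the last claim of Theorem~\ref{thm:even} rearranges to the bounds in~(b).
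\end{proof}

\subsection{Tilting an Optimal Distribution}\label{sec:tilt}

Fix $t$ and a mean $0<\mu<t/k$. The distributions on $[0,1]$ with mean $\mu$ form a weakly compact set, and $P$ is upper semicontinuous because the event is closed. So some $F$ attains $Q(\mu)$. Throughout this subsection, $F$ is any such maximizer, $\Sigma$ is its closed support, and $\sigma^2$ is its variance.

The Bernoulli distribution shows that $P(F)>0$, so $F([t/k,1])>0$. Since $\mu<t/k$, this implies $\sigma>0$. Let $Z,Z',Z_1,\dots,Z_{k-1}$ be independent samples from $F$, and define
\[
T=t-(Z_1+\dots+Z_{k-1}),\qquad \Delta=t-k\mu,\qquad \delta=t-(k+1)\mu .
\]
Thus $T$ is the amount that the last sample must contribute for the sum to reach $t$.

\begin{lemma}[Lagrange condition~\cite{Mee08}]\label{lem:lagrange}
There is $\lambda\ge0$ such that $\Pr[y<T\le x]=\lambda(x-y)$ for all $y<x$ in $\Sigma$.
\end{lemma}
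\begin{proof}
Let $g(x)=\Pr[T\le x]$. If $F'$ has mean $\mu$, the derivative of $P((1-\eps)F+\eps F')$ at $\eps=0$ is $k(\int g\,dF'-\int g\,dF)$, and this is at most $0$. So $\int g\,dF$ is the value at $\mu$ of the concave function
\[
\hat g(u)=\sup\Big\{\int g\,dF':F'\text{ has mean }u\Big\}\ge g(u).
\]
Let $c+\lambda u$ be a supporting line of $\hat g$ at $\mu$. Then $g(x)\le c+\lambda x$ on $[0,1]$, with equality $F$-almost everywhere. Since $g$ is upper semicontinuous, the set where equality holds is closed, so it contains $\Sigma$. Subtracting the equalities at $x$ and $y$ gives the claim.
\end{proof}

For real $s$, let $N(s)=\E[e^{s(Z-\mu)}]$, and let $F_s$ have density $e^{s(z-\mu)}/N(s)$ with respect to $F$. Since $F([t/k,1])>0$ and $F([0,\mu])>0$, we have
\begin{equation}\label{eq:limits}
\lim_{s\to-\infty}P(F_s)=0,\qquad \lim_{s\to\infty}P(F_s)=1 .
\end{equation}

\begin{lemma}\label{lem:tilt}
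We have $\lambda>0$ and
\begin{equation}\label{eq:derivative}
\frac{d}{ds}P(F_s)=k\lambda\sigma^2\,\frac{R(s)\,e^{\delta s}}{N(s)^{k+1}},
\quad\text{where}\quad
R(s)=\frac{\E\big[(Z-Z')\,\one\{Z'<T\le Z\}\,e^{s(Z+Z'-T)}\big]}{\lambda\sigma^2}.
\end{equation}
The function $R$ is positive and nondecreasing, with $R(0)=1$. If it is constant on $[0,\infty)$, then $\Sigma=\{0,b\}$ for some $b>0$.
\end{lemma}
\begin{proof}
Let the subscript $s$ indicate that all samples are drawn from $F_s$. The derivative of $P(F_s)$ is the covariance under $F_s$ of the sum of $k$ samples with the indicator of the event. By symmetry, it equals
\begin{align*}
k\,\Cov_s(Z,\one\{T\le Z\})
&=\tfrac k2\,\E_s\big[(Z-Z')(\one\{T\le Z\}-\one\{T\le Z'\})\big]\\
&=k\,\E_s\big[(Z-Z')\one\{Z'<T\le Z\}\big].
\end{align*}
The last expectation involves $k+1$ samples, whose sum is $Z+Z'+t-T$. Their joint density with respect to the untilted law is therefore $e^{s(Z+Z'-T)}e^{\delta s}/N(s)^{k+1}$. If $\lambda=0$, the event $Z'<T\le Z$ is null and $P(F_s)$ is constant, contrary to~\eqref{eq:limits}. So $\lambda>0$, and~\eqref{eq:derivative} follows.

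By Lemma~\ref{lem:lagrange}, the numerator of $R(0)$ is $\lambda\E[(Z-Z')^2\one\{Z'<Z\}]=\lambda\sigma^2$. On the event $Z'<T\le Z$ we have $Z+Z'-T\ge Z'\ge0$, so $R$ is nondecreasing. If $R$ is constant on $[0,\infty)$, then $Z'=0$ almost surely on this event. The event has positive conditional probability given any values $Z'<Z$ in $\Sigma$. Hence $\Pr[0<Z'<Z]=0$, and $\Sigma$ has only one positive point.
\end{proof}

A \emph{gap} of $\Sigma$ is an open interval that is disjoint from $\Sigma$ and has both endpoints in $\Sigma$. For $h>0$, define
\[
K_h(s)=e^{-\mu s}\,\frac{e^{hs}-1}{h},\qquad \Phi_h(u)=\int_0^uK_h(s)\,ds\ \ge0 .
\]
If $\Sigma=\{0,h\}$, a direct calculation gives $N'=\sigma^2K_h$. In general there is an inequality, which holds for both signs of $s$.

\begin{lemma}\label{lem:gap}
If every gap of $\Sigma$ has length at most $h$, then $N'(s)\le\sigma^2R(s)K_h(s)$ for all real $s$.
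\end{lemma}
\begin{proof}
Fix $y<x$ in $\Sigma$. Let $T^*$ have the law of $T$ given $y<T\le x$. Let $U$ be uniform on $(y,x]$, and let $H$ be uniform on $[0,h]$ and independent of both. Write $u^\uparrow$ for the least point of $\Sigma$ that is at least $u$.

By Lemma~\ref{lem:lagrange}, the distribution functions of $T^*$ and $U$ agree at every point of $\Sigma\cap[y,x]$. Hence $(T^*)^\uparrow$ and $U^\uparrow$ have the same law. If $U\in\Sigma$, then $U=U^\uparrow$. Given that $U$ lies in a particular gap, it is uniform on an interval of length at most $h$ with right endpoint $U^\uparrow$. So $U$ stochastically dominates $U^\uparrow-H$, and therefore also $T^*-H$.

For every real $s$, the function $u\mapsto se^{s(x+y-u)}$ is nonincreasing. Comparing its expectations at $U$ and at $T^*-H$ gives
\[
\frac{e^{sx}-e^{sy}}{x-y}\le\frac{e^{hs}-1}{h}\,\E\big[e^{s(x+y-T^*)}\big].
\]
Multiply by $\lambda(x-y)^2=(x-y)\Pr[y<T\le x]$ and integrate over $y<x$ with respect to $F(dx)F(dy)$. The left side becomes $\lambda\,\Cov(Z,e^{sZ})=\lambda e^{\mu s}N'(s)$. The right side becomes $\lambda\sigma^2R(s)(e^{hs}-1)/h$.
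\end{proof}

We now absorb the unknown function $R$ into a change of variable. For $v>0$, let
\begin{equation}\label{eq:J}
J_h(v)=\int_{-\infty}^{\infty}\sgn(u)\,\frac{e^{\delta u}}{(1+v\,\Phi_h(u))^{k+1}}\,du .
\end{equation}
This converges absolutely when $\mu\le\Delta<h$. Indeed, $0\le\delta<h-\mu$ in that case, and $\Phi_h(u)$ grows like $e^{(h-\mu)u}$ as $u\to\infty$ and like $e^{\mu|u|}$ as $u\to-\infty$.

\begin{lemma}\label{lem:compare}
Suppose $\mu\le\Delta<h$ and every gap of $\Sigma$ has length at most $h$. Then
\[
1-2P(F)\ge k\lambda\sigma^2J_h(\sigma^2).
\]
Equality implies $\Sigma=\{0,h\}$.
\end{lemma}
\begin{proof}
Define $u=u(s)$ by
\[
\int_0^{u}e^{\delta w}\,dw=\int_0^sR(w)e^{\delta w}\,dw .
\]
We have $\delta\ge0$, $R\ge1$ on $[0,\infty)$, and $0<R\le1$ on $(-\infty,0]$. So $u$ is well defined and increasing, $u(0)=0$, and $u(s)\ge s$ for every real $s$. Also $e^{\delta u}u'=R(s)e^{\delta s}$.

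The function $e^{-\delta s}K_h(s)=(e^{(h-\Delta)s}-e^{-\Delta s})/h$ is strictly increasing. With Lemma~\ref{lem:gap}, this gives
\begin{equation}\label{eq:ode}
N'(s)\le\sigma^2\,e^{\delta u}u'\cdot e^{-\delta s}K_h(s)\le\sigma^2K_h(u)\,u'=\sigma^2\frac{d}{ds}\Phi_h(u(s)).
\end{equation}
Integrating from $0$, we get $N(s)\le1+\sigma^2\Phi_h(u(s))$ for $s\ge0$, and the reverse inequality for $s\le0$. Now integrate~\eqref{eq:derivative} over each half-line, using~\eqref{eq:limits} and $u(\infty)=\infty$:
\begin{align*}
1-P(F)&=k\lambda\sigma^2\int_0^\infty\frac{e^{\delta u}u'\,ds}{N(s)^{k+1}}
\ \ge\ k\lambda\sigma^2\int_0^\infty\frac{e^{\delta u}\,du}{(1+\sigma^2\Phi_h(u))^{k+1}},\\
P(F)&=k\lambda\sigma^2\int_{-\infty}^0\frac{e^{\delta u}u'\,ds}{N(s)^{k+1}}
\ \le\ k\lambda\sigma^2\int_{-\infty}^0\frac{e^{\delta u}\,du}{(1+\sigma^2\Phi_h(u))^{k+1}}.
\end{align*}
Subtracting proves the inequality.

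If equality holds, then $N(s)=1+\sigma^2\Phi_h(u(s))$ for all $s\ge0$, so both steps of~\eqref{eq:ode} are equalities there. The second step forces $u(s)=s$, so $R=1$ on $[0,\infty)$. By Lemma~\ref{lem:tilt}, $\Sigma=\{0,b\}$ and hence $N'=\sigma^2K_b$. The first step then forces $b=h$.
\end{proof}

\subsection{Odd Group Sizes}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Put $h=k/(k+1)=2\mu$. Then $\Delta=\mu$ and $\delta=0$. For the uniform distribution on $\{0,h\}$, the sum reaches $k/2$ exactly when at least $(k+1)/2$ samples equal $h$, which has probability $1/2$. So every maximizer $F$ has $P(F)\ge1/2$.

Suppose $\Sigma$ has a gap $(a,b)$ longer than $h$. Then $a<1/(k+1)$ and $b>h$. If at most $(k-1)/2$ samples are at least $b$, the sum is at most $\frac{k-1}2+\frac{k+1}2a<\frac k2$. So the event requires a majority of the samples to be at least $b$. By Markov's inequality, $\Pr[Z\ge b]\le\mu/b<1/2$. This gives $P(F)<1/2$, a contradiction.

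Therefore Lemma~\ref{lem:compare} applies. The function $K_h(s)=2\sinh(\mu s)/h$ is odd, so $\Phi_h$ is even. Since $\delta=0$, we get $J_h(\sigma^2)=0$. Thus $P(F)=1/2$, equality holds in the lemma, and $\Sigma=\{0,h\}$.
\end{proof}

\subsection{Even Group Sizes and Integer Thresholds}

Let $t$ be an integer with $1\le t\le k/2$, and write $\pi(p)=\Pr[\Bin(k,p)\ge t]$. Recall that $\pi'(p)$ is a constant multiple of $p^{t-1}(1-p)^{k-t}$. We take $h=1$ and drop the subscript $h$. Let $v^*=\mu(1-\mu)$ and
\[
f(u)=v^*\Phi(u)=\mu e^{(1-\mu)u}+(1-\mu)e^{-\mu u}-1 .
\]
Then $1+f$ is the function $N$ of the Bernoulli distribution with mean $\mu$. The substitution $p=\mu e^u/(1-\mu+\mu e^u)$ sends $u=0$ to $p=\mu$ and gives, for any $0<\mu<1$,
\begin{equation}\label{eq:beta}
\frac{e^{\delta u}\,du}{(1+f(u))^{k+1}}=\frac{p^{t-1}(1-p)^{k-t}\,dp}{\mu^t(1-\mu)^{k+1-t}}=\frac{\pi'(p)\,dp}{v^*\,\pi'(\mu)} .
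\end{equation}

\begin{lemma}\label{lem:sign}
Suppose $\pi(\mu)=1/2$. Then $\mu<\Delta<(1+\mu)/3$, and $J(v)>0$ for $0<v<v^*$.
\end{lemma}
\begin{proof}
Since $t\le k/2$, we have $\pi(1/2)>1/2$, so $\mu<1/2$. By~\eqref{eq:beta}, the integral $J(v^*)$ converges absolutely and equals $0$. Any two of the functions $1+v\Phi$ with $v>0$ are within a constant factor of each other, so every $J(v)$ converges.

For $w>0$, let $u_-<0<u_+$ be the two solutions of $\Phi(u)=w$. Changing variables on each half-line in~\eqref{eq:J} gives
\[
J(v)=\int_0^\infty\frac{\Gamma(w)\,dw}{(1+vw)^{k+1}},\qquad
\Gamma(w)=\frac{e^{\Delta u_+}}{e^{u_+}-1}-\frac{e^{\Delta u_-}}{1-e^{u_-}} .
\]
We show that $\Gamma$ is first negative and then positive.

The difference $\rho=u_+-u_-$ increases from $0$ to $\infty$ with $w$. Put $C=\mu(e^\rho-e^{\mu\rho})>0$. Solving $f(u_-+\rho)=f(u_-)$ gives $e^{u_-}=(1-\mu)(e^{\mu\rho}-1)/C$, and therefore
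\[
1-e^{u_-}=\frac{e^{\mu\rho}f(\rho)}{C},\qquad e^{u_+}-1=\frac{e^{\rho}f(-\rho)}{C}.
\]
So $\Gamma(w)$ has the sign of
\[
\Psi(\rho)=f(\rho)e^{-\beta\rho}-f(-\rho)e^{\beta\rho},\qquad\text{where }\beta=\frac{1-\mu-\Delta}{2}.
\]
From $f(\rho)=\frac{v^*}2\rho^2\big(1+\frac{1-2\mu}3\rho+O(\rho^2)\big)$ we obtain
\begin{equation}\label{eq:zero}
\Psi(\rho)=\frac{v^*}{6}(3\Delta-1-\mu)\,\rho^3+O(\rho^5)\qquad(\rho\to0).
\end{equation}
At the other end,
\[
\ln\frac{f(\rho)e^{-\beta\rho}}{f(-\rho)e^{\beta\rho}}=(\Delta-\mu)\rho+\ln\frac{\mu}{1-\mu}+o(1)\qquad(\rho\to\infty).
\]
Thus for large $\rho$, the function $\Psi$ is positive if $\Delta>\mu$ and negative if $\Delta\le\mu$.

Now $\Psi$ is a nonzero linear combination of at most six real exponentials. By Rolle's theorem, it has at most five real zeros, counted with multiplicity. Since $J(v^*)=0$, it changes sign at some $\rho_0>0$. As $\Psi$ is odd, the points $\pm\rho_0$ and the triple zero at the origin account for all five zeros. So $\rho_0$ is the only positive zero, and the cubic coefficient in~\eqref{eq:zero} is nonzero.

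If $\Delta\le\mu$, then $\Delta<(1+\mu)/3$ because $\mu<1/2$. In that case $\Psi$ would be negative on both sides of $\rho_0$, which is impossible. Hence $\Delta>\mu$, and $\Psi$ is negative on $(0,\rho_0)$ and positive on $(\rho_0,\infty)$. By~\eqref{eq:zero}, $\Delta<(1+\mu)/3$.

Let $w_0$ correspond to $\rho_0$. For $0<v<v^*$, the function $\phi(w)=\big(\frac{1+v^*w}{1+vw}\big)^{k+1}$ is strictly increasing. Therefore
\[
J(v)=J(v)-\phi(w_0)J(v^*)=\int_0^\infty\frac{\Gamma(w)\,(\phi(w)-\phi(w_0))}{(1+v^*w)^{k+1}}\,dw>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By Lemma~\ref{lem:sign}, $\mu<\Delta<(1+\mu)/3<1$. So $\mu<t/k$, and Lemma~\ref{lem:compare} applies with $h=1$ to any maximizer $F$. If $F$ is not Bernoulli, then $0<\sigma^2<v^*$. The two lemmas then give $P(F)<1/2$, while the Bernoulli distribution attains $1/2$.
\end{proof}

\subsection{Smaller Tail Probabilities}

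The Bernoulli distribution remains optimal for all smaller means. For even $k$, this solves exactly the relaxation of~\eqref{eq:theta}, with $1/2$ replaced by $1/2-\eta$, that underlies the sampling bounds of~\cite{GGM25}.

\begin{theorem}\label{thm:tail}
Let $t$ be an integer with $1\le t\le k/2$. If $Z_1,\dots,Z_k$ are i.i.d.\ in $[0,1]$ with mean $\mu$, and $\Pr[\Bin(k,\mu)\ge t]\le1/2$, then
\[
\Pr[Z_1+\dots+Z_k\ge t]\le\Pr[\Bin(k,\mu)\ge t].
\]
\end{theorem}
\begin{proof}
The case $\mu=0$ is trivial. Let $\pi(\mu^*)=1/2$. By Theorem~\ref{thm:even}, it suffices to show that $Q/\pi$ is nondecreasing on $(0,\mu^*]$.

Fix $0<\mu<\mu^*$ and a maximizer $F$. For $s<0$ we have $K(s)<0$, so Lemma~\ref{lem:gap} with $h=1$ gives $\sigma^2R(s)\le N'(s)/K(s)$. Substituting into~\eqref{eq:derivative} and integrating,
\[
Q(\mu)\le\lambda\int_{-\infty}^0\frac{e^{\Delta s}}{1-e^s}\;d\big(N(s)^{-k}\big).
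\]
Here $N^{-k}$ is a distribution function on $(-\infty,0]$, and the integrand is increasing. Convexity of the exponential gives $N\le1+f$. So the integral does not decrease when $N$ is replaced by $1+f$. Using $f'=v^*K$ and~\eqref{eq:beta}, it then equals $k\pi(\mu)/\pi'(\mu)$. Hence
\[
k\lambda\ge Q(\mu)\,\pi'(\mu)/\pi(\mu).
\]
As $s\downarrow0$, the mean of $F_s$ is $\mu+\sigma^2s+o(s)$, and $P(F_s)=Q(\mu)+k\lambda\sigma^2s+o(s)$. So the lower right derivative of $Q$ at $\mu$ is at least $k\lambda$, and that of $Q/\pi$ is nonnegative. Mixing with a point mass at $1$ shows that $Q$ is nondecreasing, so $Q/\pi$ has no downward jumps. A function with these two properties is nondecreasing.
\end{proof}

\subsection{Distortion of the Copeland Rule}

\begin{theorem}\label{thm:copeland}
In the averaging model, let $\tau=\theta_k/(1-\theta_k)$. The Copeland rule has distortion at most $(1+2\tau)^2$. Every deterministic unweighted tournament rule has distortion at least
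\[
1+\frac{2}{\lceil k/2\rceil(1-\theta_k)}\ \ge\ 1+4\tau .
\]
Here $\tau=1/k$ for odd $k$, and $1/k<\tau<1/(k-2/3)$ for even $k$.
\end{theorem}
\begin{proof}
The upper bound and the values of $\tau$ follow from Theorems~\ref{thm:main} and~\ref{thm:ggm}. For the lower bound, we extend the line instance given for $k=2$ in~\cite{GGM25}, adding a few voters to make all majorities strict.

Let $r=\lceil k/2\rceil$ and $c=k/(2r)$. Let $\eps>0$ be small, and put $\ell=1/r-3\eps$. Place $W,X,Y$ on a line at $-\ell,0,1$. Each voter has a parameter $x$, equal to $c$ with probability $p$ and to $\eps$ otherwise. Independently, the voter is \emph{remote} with probability $\eps$. A voter who is not remote sits at the point $x$ of the line. A remote voter has distances $2-\ell$, $2$ and $3-2x$ to $W$, $X$ and $Y$, which satisfy the triangle inequalities. For every voter,
\[
b:=d(i,Y)-d(i,X)=1-2x,\qquad e:=d(i,W)-d(i,X)=\pm\ell,
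\]
with the minus sign exactly for remote voters.

Let $n$ be the number of members of a group with $x=c$.
\begin{itemize}
\item If $n\ge r$, then $\sum b\le-2(k-r)\eps<0$, so the group prefers $Y$ to $X$.
\item If $n<r$, then $\sum b\ge k/r-2k\eps>k\ell\ge\sum e$, so the group prefers $W$ to $Y$.
\item If $n=r$ and all members are remote, then $\sum e=-k\ell<-2(k-r)\eps=\sum b$, so the group again prefers $W$ to $Y$.
\end{itemize}
Let $p^*$ solve $\Pr[\Bin(k,p^*)\ge r]=1/2$. The last case has positive probability at $p=p^*$. So for $p$ slightly larger than $p^*$, both $p_k(Y,X)$ and $p_k(W,Y)$ exceed $1/2$. Also $p_k(X,W)\ge(1-\eps)^k>1/2$.

As $\eps\to0$ and $p\to p^*$, we have $SC(W)-SC(X)\to1/r$ and $SC(X)\to cp^*$. By Theorem~\ref{thm:main}, $cp^*=(1-\theta_k)/2$, so Lemma~\ref{lem:cycle} gives the first bound. The second follows from $\theta_k\le1/(2r)$.
\end{proof}

\section{Distortion in the Random Choice Model}

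In this model the optimum is simpler. A small mass of voters is maximally biased against $W$, and everyone else is almost indifferent.

\subsection{The Constant for Every Group Size}

\begin{theorem}\label{thm:random}
For every $k\ge2$, we have $\zeta_k=1-2^{-1/k}$.
\end{theorem}
\begin{proof}
The distribution with mass $2^{-1/k}$ at $0$ and the rest at $1$ is feasible in~\eqref{eq:zeta}. It remains to prove the upper bound.

We start from the reduction in~\cite[Section 4.1]{GGM25}. The ratio in~\eqref{eq:zeta} is convex in each $a_i$ on $[0,1]$ and concave in each $a_i$ on $[-1,0]$. So we may spread the positive values to $\{0,1\}$ and then merge the nonpositive values at their mean. This preserves $\E[D]$ and feasibility. Thus assume that $D$ has mass $q$ at $1$ and mass $\alpha=1-q$ at $-\omega$, where $\omega\in[0,1]$.

Let $n_j\sim\Bin(j,q)$ and $L_i=i+(k-i)\omega$. The constraint is $G\le1/2$, where
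\[
G(q,\omega)=\E\big[n_k/L_{n_k}\big]
\]
and the term $n_k=0$ is zero. Fix a mean $z$ with $1-2^{-1/k}<z<1$; the mean $z=1$ is clearly infeasible. The distributions with mean $z$ form the curve $\alpha=(1-z)/(1+\omega)$, along which $dq/d\omega=\alpha/(1+\omega)$. We show that $G>1/2$ on the whole curve.

At $\omega=0$ we have $G=1-(1-z)^k>1/2$, and at $\omega=1$ we have $G=(1+z)/2>1/2$. So it suffices to show that $dG/d\omega>0$ at any point of the curve with $0<\omega<1$ and $G=1/2$, since this excludes a first such point.

For $\omega>0$, size-biasing the binomial gives
\begin{equation}\label{eq:sizebias}
G=kq\,\E\Big[\frac1{L_{n_{k-1}+1}}\Big],\qquad 1-G=k\alpha\omega\,\E\Big[\frac1{L_{n_{k-1}}}\Big].
\end{equation}
We use the identity $\frac{\partial}{\partial q}\E[\psi(n_j)]=j\,\E[\psi(n_{j-1}+1)-\psi(n_{j-1})]$, together with
\[
\frac{i+1}{L_{i+1}}-\frac i{L_i}=\frac{k\omega}{1-\omega}\Big(\frac1{L_i}-\frac1{L_{i+1}}\Big).
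\]
With~\eqref{eq:sizebias} and $z=q-\alpha\omega$, these give the following at a point where $G=1/2$:
\begin{equation}\label{eq:Gq}
G_q=\frac{k}{1-\omega}\Big(\frac{1-G}{\alpha}-\frac{\omega G}{q}\Big)=\frac{kz}{2(1-\omega)\alpha q}.
\end{equation}
Differentiating the first formula of~\eqref{eq:sizebias}, divided by $kq$, with respect to $q$ gives
\[
(k-1)\,\E\Big[\frac1{L_{n_{k-2}+1}L_{n_{k-2}+2}}\Big]=\frac{G-qG_q}{kq^2(1-\omega)} .
\]
Since $L_{i+2}\le2L_{i+1}$ for $i\ge0$, it follows that
\begin{align*}
-G_\omega=\E\Big[\frac{n_k(k-n_k)}{L_{n_k}^2}\Big]
&=k(k-1)\alpha q\,\E\Big[\frac1{L_{n_{k-2}+1}^2}\Big]\\
&\le\frac{2\alpha(G-qG_q)}{q(1-\omega)}=\frac1{q(1-\omega)}\Big(\alpha-\frac{kz}{1-\omega}\Big).
\end{align*}
Combining this with~\eqref{eq:Gq}, the derivative along the curve satisfies
\[
\frac{dG}{d\omega}\ge\frac1{q(1-\omega)}\Big(\frac{kz}{2(1+\omega)}-\frac{1-z}{1+\omega}+\frac{kz}{1-\omega}\Big)
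\ge\frac{\frac32kz-(1-z)}{q(1-\omega^2)} .
\]
This is positive because $\frac z{1-z}>2^{1/k}-1>\frac{\ln2}k>\frac2{3k}$.
\end{proof}

\subsection{Distortion of the Copeland Rule}

\begin{theorem}\label{thm:copeland2}
In the random choice model, let $\tau=2^{1/k}-1$. The Copeland rule has distortion at most $(1+2\tau)^2$. Every deterministic unweighted tournament rule has distortion at least $1+4\tau$.
\end{theorem}
\begin{proof}
The upper bound follows from Theorems~\ref{thm:ggm} and~\ref{thm:random}. For the lower bound, place $W,Y,X$ at mutual distance $1$. Fix $z$ with $\zeta_k/2<z<\zeta_k$ and a small $\eps>0$. Use three types of voters:
\begin{center}
\begin{tabular}{cccc}
\toprule
Mass & Distance to $W$ & Distance to $Y$ & Distance to $X$\\
\midrule
$1-2z$ & $1/2$ & $1/2+\eps$ & $1/2+2\eps$\\
$z$ & $3/2$ & $1/2$ & $1/2+\eps$\\
$z$ & $1$ & $1+\eps$ & $\eps$\\
\bottomrule
\end{tabular}
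\end{center}
The triangle inequalities hold. A mass $1-z$ of voters strictly prefers $W$ to $Y$, and a mass $1-z$ strictly prefers $Y$ to $X$. So $p_k(W,Y)$ and $p_k(Y,X)$ are at least $(1-z)^k>1/2$. As $\eps\to0$, we have $p_k(X,W)\to1-(1-2z)^k>1/2$. In the same limit, $SC(X)\to(1-z)/2$ and $SC(W)-SC(X)\to2z$. Apply Lemma~\ref{lem:cycle} and let $z\to\zeta_k$.
\end{proof}

\section{Open Questions}\label{sec:open}

With $\theta_k$ and $\zeta_k$ known, the remaining gaps concern the aggregation of three or more alternatives. In both models, the best deterministic distortion lies between $1+2\tau$ and $(1+2\tau)^2$. Our lower bounds show that halving the first-order term requires more than the winners of the pairwise contests. Can a rule that uses margins, or the groups' full rankings in the averaging model, achieve $1+(2+o(1))\tau$?

For Copeland itself, the second-order term is open. The lower bound of Theorem~\ref{thm:copeland} matches the upper bound $3+\sqrt2$ of~\cite{GGM25} for $k=2$. For $k=3$ we only know that the distortion lies in $[7/3,\,25/9]$. Is it exactly $1+4/k$ for every odd $k$?

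Finally, Theorem~\ref{thm:tail} is limited to $t\le k/2$ and to identically distributed summands. It would be interesting to know for which larger integer thresholds the Bernoulli distribution is optimal, and whether the tilting argument extends to summands with different distributions.

\end{document}
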